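\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cover}{\mathsf{Cover}}

\begin{document}

\title{\textbf{The Cost of Long Protocols in Noisy Beeping Networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ashkenazi, Gelles and Leshem showed that an $R$-round beeping protocol on $n$ nodes can be made resilient to receiver noise with a multiplicative overhead of $O(\log n+\log R)$. They asked whether this is tight when $R$ is super-polynomial in~$n$.

We improve the overhead to $O(\log n+\min\{\log R,\ \Delta,\ \sqrt n\log^{3/2}n\})$, where $\Delta$ is the maximum degree. The simulation handles arbitrary topologies and protocols with collision detection, and it has no additive overhead.

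We then prove that the $\log R$ term cannot be removed. For some constant $c>0$, all large $n$ and all $1\le R\le 2^{n^c}$, the optimal overhead is $\Theta(\log n+\log R)$. The lower bound holds on a known network of degree $\poly\log(nR)$, without collision detection, and for success probability~$1/2$. Hence the best overhead that is independent of the protocol's length is $n^{\Theta(1)}$, whereas it is logarithmic in message-passing networks.
\end{abstract}

\section{Introduction}

The beeping model~\cite{CK10,AAB11} describes devices that communicate by carrier sensing alone. In each round a node either beeps or listens, and a listener learns whether some neighbor beeped. Ashkenazi, Gelles and Leshem~\cite{AGL22} introduced a noisy version, $BL_\eps$, in which each bit heard by each listener is flipped independently with probability~$\eps$.

Their main theorem simulates any $R$-round noiseless protocol on $n$ nodes, even one that uses collision detection, in $R\cdot O(\log n+\log R)$ noisy rounds. Each round is protected separately, and the $\log R$ term pays for a union bound over the rounds. Whether this overhead is needed for $R=n^{\omega(1)}$ was left open~\cite[Section~4.1]{AGL22}.

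Experience with interactive coding suggests that it is not. Parties can usually let errors happen, detect them by comparing hashes, and rewind. This gives a constant overhead for two parties~\cite{Sch92}, and related ideas give $O(\log\Delta)$ in message-passing networks of maximum degree~$\Delta$~\cite{RS94}. In a beeping network, however, a node hears the OR of many strings, and none of its neighbors holds a copy of that OR to compare against. We show that this difficulty can be overcome at a cost polynomial in the size of the network, and that a polynomial cost is unavoidable.

\subsection{Results and Techniques}

\subsubsection{An overhead that does not grow with the length}

\begin{theorem}[simulation, informal]\label{thm:up-inf}
Every $R$-round beeping protocol, with or without collision detection, can be simulated in $BL_\eps$ on any network in
\[
R\cdot O\big(\log n+\min\{\log R,\ \Delta,\ \sqrt n\log^{3/2}n\}\big)
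\]
rounds, with failure probability $2^{-\Omega(\log n+\log R)}$.
\end{theorem}

For comparison, the CONGEST simulation of~\cite[Theorem~5.2]{AGL22} gives an overhead of $O(\Delta\min\{n,\Delta^2\})$ as $R\to\infty$.

We attach to each block of rounds a certificate that can be verified by equality tests alone, after which hashing and rewinding apply. In a sparse network, the certificate lists the actions of each neighbor. In a dense network, each node announces a small random sample of its beeps. The sample accounts for the rounds in which a listener has many beeping neighbors. In the other rounds the listener can afford to identify all of them.

\subsubsection{The $\log R$ term is necessary}

One would like to replace the overhead in Theorem~\ref{thm:up-inf} by $O(\log n)$. Our main result says that this is impossible.

\begin{theorem}[main, informal]\label{thm:low-inf}
There is a constant $C$ such that, whenever $\log^C(nR)\le n$, some $R$-round protocol on a connected $n$-node network of degree at most $\log^C(nR)$ needs $R\cdot\Omega(\log n+\log R)$ rounds to be simulated in $BL_\eps$ with probability~$1/2$.
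\end{theorem}

The two theorems answer the question of~\cite{AGL22}: the overhead $\log n+\log R$ is optimal for all $R\le2^{n^c}$, and it is not optimal once $\log R\gg\sqrt n\log^{3/2}n$. Theorem~\ref{thm:low-inf} also rules out a general simulation in $R\cdot\Delta^{o(1)}+\poly(n)$ rounds, and hence a beeping analogue of~\cite{RS94}. We do not determine the exponent at which the transition occurs. Our lower bound also says nothing about a fixed network as $R\to\infty$.

In the hard network, \emph{hubs} broadcast private bits to their \emph{leaves}. Interference lets a leaf hear its hub only in a sparse set of rounds. A hub has too many leaves to learn these sets, so it does not know which parity checks would be useful. The challenge is to prove that no other way of coding helps, although the simulation is free to create its own interference patterns.

We build the network so that almost every opportunity to hear the hub carries a \emph{tag}, out of exponentially many. A simulation with overhead $K$ can give a typical bit only $O(K)$ opportunities that match its tag, and the noise spoils all of these with probability $2^{-O(K)}$. A hybrid argument shows that the other opportunities do not determine the bit.

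The construction borrows three ideas from complexity theory. Interference enforces the checks of a probabilistically checkable proof, as in the graph of Feige et al.~\cite{FGL96}. Nisan--Wigderson designs~\cite{NW94} hide the tags of one leaf from the other leaves. We combine the designs with a sampler in the manner of Impagliazzo and Wigderson~\cite{IW97}.

\subsection{Related Work}

Efremenko, Kol and Saxena~\cite{EKS20} proved that the overhead is $\Theta(\log n)$ on a single-hop beeping channel whose noise is common to all parties. Logarithmic lower bounds are also known for noisy radio networks~\cite{EKS19,EKPS23}. We know of no earlier super-logarithmic lower bound on the cost of noise in beeping networks.

Davies~\cite{Dav23} simulated a round of Broadcast CONGEST in $O(\Delta\log n)$ noisy beeping rounds, with failure probability polynomially small in~$n$. Our way of identifying beeping neighbors by random signatures follows his. For radio networks with erasures, Censor-Hillel et al.~\cite{CHHZ19} obtained an overhead of $O(\Delta\log^2\Delta)$ by exchanging messages with every neighbor. The rewinding in Section~\ref{sec:up} goes back to Schulman~\cite{Sch92}, and we use the recursive form found in~\cite{EKS18,EKS20}.

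\section{Preliminaries}

\paragraph{Standard Notations.}
We write $[n]=\{1,\dots,n\}$. Logarithms are binary and $h$ is the binary entropy function. The noise rate $\eps\in(0,1/2)$ is fixed, and constants may depend on it.

\paragraph{The Beeping Models.}
The network is an undirected graph on $n\ge2$ nodes with degrees at most~$\Delta$. In the $BL$ model, a listener hears the OR of its neighbors' actions. In $B_{cd}L_{cd}$, a listener learns whether zero, one or several neighbors beeped, and a beeping node learns whether any neighbor beeped. The model $BL_\eps$ is $BL$ with independent receiver noise of rate~$\eps$.

\paragraph{Simulating Protocols.}
A protocol $\Pi$ of fixed length \emph{simulates} $\pi$ if every node outputs its transcript in the noiseless run of~$\pi$. The randomness of $\pi$ is regarded as part of the input. We call the rounds of $\pi$ \emph{steps}, to distinguish them from the rounds of~$\Pi$. In the upper bound, the nodes are anonymous, have private randomness, and know only $n,R,\Delta$ and~$\eps$. Local computation is free.

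The next lemma is the collision detection result of~\cite{AGL22}. Taking $k=O(\log nR)$ gives their main theorem. We include a short proof based on the two-slot test of~\cite{CMRZ19}.

\begin{lemma}\label{lem:step}
One step of $B_{cd}L_{cd}$ can be simulated in $O(k)$ rounds of $BL_\eps$ so that each node errs with probability at most $2^{-k}$.
\end{lemma}
\begin{proof}
Reduce the noise to $0.01$ by repetition. In each of $O(k)$ trials, every node that wishes to beep does so in a random one of two slots. A listener hears some beep with probability at most $0.02$ if it has no beeping neighbor, and at least $0.99$ otherwise. It hears two beeps with probability at least $0.49$ if it has several beeping neighbors, and at most $0.01$ otherwise. A beeping node hears a beep with probability at least $0.49$ if it has a beeping neighbor, and at most $0.01$ otherwise. Apply Hoeffding's inequality.
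\end{proof}

\paragraph{Error Correcting Codes.}
A lone speaker can send $k$ bits in $O(k)$ rounds so that each neighbor decodes wrongly with probability at most $2^{-k}$. We call this a \emph{coded} transmission.

\paragraph{Probability and Information.}
Besides standard concentration bounds, we use the following facts.
\begin{enumerate}
\item[(F1)] If $Z_1,\dots,Z_k$ are independent, then $\sum_i I(Z_i;U)\le I(Z_1,\dots,Z_k;U)$.
\item[(F2)] A random subset of $[k]$ with expected density at most $\beta\le1/2$ has entropy at most $k\,h(\beta)$.
\item[(F3)] For a bit $Z$, we have $\E[(\E[Z\mid U]-\E Z)^2]\le I(Z;U)$, by Pinsker's inequality.
\item[(F4)] Among $s$ independent events of average probability at most $\beta$, at least $xs$ occur with probability at most $2^s\beta^{xs}$, by a union bound and Maclaurin's inequality.
\end{enumerate}

\paragraph{Proofs of Proximity.}
Distances between strings are relative Hamming distances.
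\begin{theorem}[\cite{BGH06,DR06,Din07}]\label{thm:pcpp}
For every $\delta>0$ there is a constant $Q$ with the following property. Every Boolean circuit of size $S$ has a non-adaptive randomized verifier that reads $Q$ bits from an input and a proof of length $\poly(S)$. Every satisfying input has a proof that is always accepted. An input at distance more than $\delta$ from all satisfying inputs is accepted with probability at most $1/2$, whatever the proof.
\end{theorem}

\section{Simulating Long Protocols over $BL_\eps$ Networks}\label{sec:up}

\begin{theorem}\label{thm:up}
Every $R$-step protocol $\pi$ in $B_{cd}L_{cd}$ can be simulated in $BL_\eps$ in
$R\cdot O(\log n+\min\{\log R,\Delta,\sqrt n\log^{3/2}n\})$
rounds, with failure probability $(nR)^{-\Omega(1)}$.
\end{theorem}

Lemma~\ref{lem:step} suffices if $R\le n^{14}$ or if the minimum is $\log R$. So assume $R>n^{14}$, and set
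\[
T=n^7,\qquad M=\log n+\min\{\Delta,\sqrt n\log^{3/2}n\}.
\]

\subsection{The Simulation}

\paragraph{Preprocessing.}
Each node draws a name of $O(\log nR)$ bits. Consider the following noiseless protocol. In each phase, every node speaks with probability $1/n$, sending a beep, its name, and the edges it knows. A listener with exactly one speaking neighbor records these edges and the edge to the speaker. In $O(n\log nR)$ phases every node hears each of its neighbors, and after $n+1$ such periods it knows its connected component. We run this protocol through Lemma~\ref{lem:step}. It takes $O(n^4\log^3(nR))=O(R)$ rounds and fails with probability at most $1/(nR)$.

From now on we consider one component. Its nodes know its topology and can speak in turn.

\paragraph{Blocks and certificates.}
Each node keeps a list of \emph{blocks}, each holding its transcript for $T$ steps. We extend $\pi$ by silent steps, and arbitrarily on impossible histories. Within a block, a node may \emph{mark} some of the steps in which it beeped. A step is \emph{crowded} for $v$ if at least two neighbors of $v$ marked it.

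With each block, $v$ stores two kinds of \emph{claims}:
\begin{itemize}
\item the marks of every node $u$ within distance two;
\item for every neighbor $u$, a string in $\{0,1,*\}^T$ that has $*$ at the steps crowded for $v$, and the action of $u$ elsewhere.
\end{itemize}
Claims are obtained over the noisy channel and may be wrong. For each claim about $u$, the node $u$ stores its own version, the \emph{reference}. It computes the reference from its own actions and marks and from its copies of the marks of $v$'s neighbors.

The claims of $v$ determine what $v$ should observe in every step, where $*$ means that several neighbors beeped. If its transcript says otherwise, $v$ \emph{flags} the block. A block is \emph{sound} if every node holds it, nobody flags it, and every claim equals its reference. The lists are \emph{clean} if all blocks in them are sound.

\paragraph{Rewinding.}
Algorithm~\ref{alg:sim} appends blocks and removes unsound ones. Let $\delta_j=2^{-10j}/100$, and let $J$ be the least integer with $4^J\ge R/T$. The simulation calls $\textsc{Sim}(J)$ exactly $2^{J+1}$ times. Each node then outputs the first $R$ steps of its list.

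\begin{algorithm}[ht]
\caption{Simulation with certified blocks}\label{alg:sim}
\begin{algorithmic}[1]
\Procedure{Sim}{$j$}
\If{$j=0$}
\State Append one block, using Lemma~\ref{lem:block}.
\Else
\State Call \textsc{Sim}$(j-1)$ twice.
\EndIf
\State Among the blocks added in this call, find the longest sound prefix, with error at most $\delta_j$.\label{line:check}
\State Delete the blocks after this prefix.
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

In a sound block every observation agrees with the actions of the neighbors. By induction on the steps, clean lists therefore hold a prefix of the noiseless transcript. We now show that sound blocks are cheap to produce.

\begin{lemma}\label{lem:block}
In $O(TM)$ rounds the nodes can append a block which, if the lists were clean, is sound with probability at least $0.99$.
\end{lemma}
\begin{proof}
The nodes run the next $T$ steps by Lemma~\ref{lem:step} with $k=O(\log n)$. They then obtain the claims by the cheaper of two methods. Below, $C$ is a large constant.

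\smallskip\noindent\textit{Sparse networks.}
No steps are marked. Take $L$ slots, and schedule each node in each slot independently with probability $1/(\Delta+1)$. For each node and each message in $\{0,1\}^T$, choose a random codeword on that node's slots. Call a slot \emph{clear} for neighbors $(u,v)$ if $u$ is the only scheduled node among $v$ and its neighbors.

Fix $(u,v)$ and two messages of~$u$. Each slot is clear and separates the two codewords with probability at least $1/(2e(\Delta+1))$, independently of other slots. Take $L=O(\Delta T)$ large enough. By Chernoff's bound and a union bound over at most $n^24^T$ choices, some outcome has at least $CT$ such slots for every choice.

All nodes use the first such outcome, and each beeps the codeword of its $T$ actions. Nearest-codeword decoding on the clear slots errs with probability at most $2^Te^{-2(1/2-\eps)^2CT}\le2^{-T}$ per pair.

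\smallskip\noindent\textit{Dense networks.}
Let $\ell=\lceil\sqrt{n\log n}\rceil$ and $\phi=\min\{1,C\log n/\ell\}$. Each node marks each of its beeps with probability $\phi$, and discards all its marks in the unlikely event that there are more than $2\phi T$. The nodes take turns sending their lists of marks by coded transmission. After each turn, all neighbors of the speaker simultaneously repeat the codeword they decoded, which carries it to distance two. This takes $O(n\phi T\log T)=O(T\ell\log n)$ rounds. A step in which $v$ has more than $\ell$ beeping neighbors is crowded for $v$, except with probability $n^{-\Omega(C)}$.

Next, each node draws a signature of $\lceil C\ell\log n\rceil$ independent bits, each equal to $1$ with probability $1/(10(\ell+1))$. The signatures are announced in turn by coded transmission, in $O(T)$ rounds. Then, for each step of the block, the nodes that beeped in that step beep their signatures, with the noise reduced to $0.01$ by repetition. Node $v$ counts its own beeps as heard. It decides that $u$ beeped if it hears at least half of the ones in $u$'s signature.

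Suppose $v$ has at most $\ell$ beeping neighbors. Each of these ones is heard independently, with probability at least $0.99$ if $u$ beeped and at most $0.11$ otherwise. The decision is thus wrong with probability $n^{-\Omega(C)}$. A union bound over the steps and pairs completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
We implement Line~\ref{line:check} by a binary search with $O(j+1)$ tests. To test a prefix, every $v$ floods, for every $u$, a random polynomial fingerprint of its claims about~$u$. The nodes compare these with their references and flood any mismatch, flag or missing block. Fingerprints of $O(j+\log n)$ bits, and $O(j+\log n)$ repetitions of each transmitted bit, give error at most~$\delta_j$. A flood consists of $n$ sweeps in which the nodes speak in turn. The total cost is $O(n^4(j+\log n)^3)=O(T(j+1)^3)$.

Hence $\textsc{Sim}(J)$ takes $2^J\cdot O(TM+T\sum_j(j+1)^32^{-j})=O(2^JTM)$ rounds, and the whole simulation takes $O(RM)$.

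Define the \emph{gain} of a call as the number of blocks it adds if it ends with clean lists, and as zero otherwise. Let $e_j\le 2^j$ be the least expected gain of $\textsc{Sim}(j)$ over all clean starting lists. A call that starts clean ends clean whenever its own Line~\ref{line:check} succeeds. Thus $e_0\ge0.99-\delta_0$, and
\[
e_j\ \ge\ e_{j-1}+(1-\delta_{j-1})e_{j-1}-2^j\delta_j .
\]
It follows that $e_j\ge0.9\cdot2^j$ for all~$j$.

Since $R>T^2$, we have $2^J\ge R^{1/4}$. All the top-level calls end clean except with probability $2^{J+1}\delta_J\le R^{-2}$. Apply Azuma's inequality to their gains, assigning gain $2^J$ to every call after the first unclean one. The total is at least $4^J$ except with probability $e^{-\Omega(2^J)}$. A union bound over the at most $n\le R^{1/14}$ components finishes the proof.
\end{proof}

\section{Optimality of the $\log n+\log R$ Overhead}\label{sec:low}

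Let $\pi_R$ be the $BL$ protocol in which every node gets an $R$-bit input and beeps in step $t$ exactly when its $t$-th bit is~$1$.

\begin{theorem}\label{thm:low}
For every $\eps\in(0,1/2)$ there is a constant $C$ with the following property. Let $n\ge3$ and $R\ge1$ satisfy $\log^C(nR)\le n$. There is a connected $n$-node network of degree at most $\log^C(nR)$ on which every $BL_\eps$ protocol that simulates $\pi_R$, with probability at least $1/2$ on each input, takes $\Omega(R\log(nR))$ rounds. This holds even if the nodes have identifiers, know the network, and share randomness.
\end{theorem}

The network is made of \emph{gadgets}, each with a distinguished node called its \emph{port}. A network \emph{contains $g$ gadgets} if it has $g$ disjoint induced copies of the gadget, in which only the ports have neighbors outside their copy.

\begin{lemma}\label{lem:main}
There are constants $C_1,C_2$ such that, for every large integer $K$, some connected gadget with at most $K^{C_1}$ nodes has the following property. Suppose that $R\le K^K$ and that a protocol with $N=KR$ rounds simulates $\pi_R$ with probability at least $1/2$ on a network containing $g$ gadgets. Then $gR\le2^{C_2K}$.
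\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $K=\lfloor\log(nR)/(2C_2)\rfloor$. If $C$ is large, the hypothesis forces $K$ to be large and $K^{C_1}+2\le\log^C(nR)\le n$. Take $g=\lfloor n/K^{C_1}\rfloor$ gadgets, and join their ports and all remaining nodes by a path. We have $R\le2^{2C_2(K+1)}\le K^K$ and $gR\ge2^{2C_2K}/(2K^{C_1})>2^{C_2K}$. By Lemma~\ref{lem:main}, $KR$ rounds do not suffice.
\end{proof}

The rest of the section proves Lemma~\ref{lem:main}. Asymptotic notation refers to $K\to\infty$, uniformly in $R$ and~$g$.

\subsection{The Network}

\paragraph{Parameters.}
Let $Q$ be given by Theorem~\ref{thm:pcpp} for $\delta=2^{-83}$. Set
\begin{gather*}
\mu=2^{-20},\qquad W=K^3,\qquad q=\mu^{1/K}/W,\qquad s=\lceil2\log K\rceil,\\
\tau=2^{-40s},\qquad \alpha=(\tau/2)^Q,\qquad \gamma=\alpha\tau,\qquad m=1/\gamma .
\end{gather*}
Let $d$ be the least even integer with $2^{d/2}\ge m^2K^7$. Both $m$ and $2^d$ are polynomial in~$K$.

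\paragraph{Cycles.}
The tags come from an auxiliary graph with $K$ cyclically ordered layers of $W$ vertices each. Its set $\mathcal E$ of \emph{arcs} consists of all $K^7$ pairs of vertices in consecutive layers. A \emph{cycle} chooses one vertex in each layer, and we identify it with its $K$ arcs. There are $W^K$ cycles, which we order arbitrarily.

For $F\subseteq\mathcal E$ and a cycle $P$, let $\rho(F,P)$ be the number of cycles other than $P$ contained in $F\cup P$. We will use two properties of this quantity. It does not depend on which arcs of $P$ belong to~$F$. Also, if $F$ contains a cycle and $\rho(F,P)=0$, then $P$ is the unique cycle of~$F$.

\begin{claim}\label{clm:cycles}
Let $F$ contain each arc independently with probability~$q$. For every cycle $P$,
\[
\E\,\rho(F,P)=\sum_{P'\ne P}q^{|P'\setminus P|}\le2\mu .
\]
The probability $\zeta$ that $F$ contains a cycle is at least $\mu/2$.
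\end{claim}
\begin{proof}
Cycles sharing no vertex with $P$ contribute at most $(Wq)^K=\mu$. Any other $P'\ne P$ agrees with $P$ on a set of $j$ layers forming $i\ge1$ maximal intervals, and shares $j-i$ arcs with it. One such set of layers contributes at most $W^{K-j}q^{K-j+i}\le q^i$. At most $K^{2i}$ sets have $i$ intervals, and $\sum_{i\ge1}(K^2q)^i=o(1)$. For the second assertion, $F$ has exactly one cycle with probability $\sum_Pq^K\Pr[\rho(F,P)=0]\ge\mu(1-2\mu)$.
\end{proof}

\paragraph{Designs and states.}
Choose sets $S_e\subseteq[11d]$ of size $d$, for $e\in\mathcal E$, and sets $S'_{b,a}\subseteq[11^3d]$ of size $11d$, for $(b,a)\in[m]\times[s]$. We require that two sets of the same family share at most $d/2$ elements. They can be chosen greedily: each family has at most $2^{d/2}$ members, and a random set meets a given one in at least $d/2$ elements with probability at most $(2e/11)^{d/2}<2^{-d/2}$.

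A \emph{state} $y$ is a binary string indexed by $[s]\times\mathcal E\times\{0,1\}^d$. Let $\Lambda=\{0,1\}^{11d}$. For $a\in[s]$ and $l\in\Lambda$, put
\[
F_{a,l}(y)=\{e\in\mathcal E: y(a,e,l|_{S_e})=1\}.
\]
The \emph{table} $z(y)\in\{0,1\}^{[s]\times\Lambda}$ records which of these graphs contain a cycle. A state is \emph{admissible} if, for every $a$,
\[
\E_l\min\{1,\E_P\,\rho(F_{a,l}(y),P)\}\le3\mu ,
\]
where $l$ and $P$ are uniform. The all-zero state is admissible. A state is \emph{regular} if it is admissible and each of the $s$ rows of $z(y)$ has density within $1/K$ of~$\zeta$.

A \emph{random state} has independent bits of mean~$q$. For fixed $a$, each of the $K^72^d$ relevant bits affects a $2^{-d}$ fraction of the graphs $F_{a,l}$. By Claim~\ref{clm:cycles} and McDiarmid's inequality, a random state is regular with probability $1-o(1)$.

\paragraph{Tests.}
The next claim expresses admissibility by conjunctions, which interference can enforce.

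\begin{claim}\label{clm:tests}
There are a set $\mathcal X$ of Boolean variables, including table variables $z_{a,l}$, and a multiset $\mathcal T$ of conjunctions of $O(s)$ literals, called tests. Both have size $\poly(K)$, and the following hold.
\begin{enumerate}
\item Every assignment satisfies at most an $\alpha$ fraction of the tests.
\item For each admissible $y$, some assignment $Y^*(y)$ with table $z(y)$ satisfies exactly an $\alpha$ fraction.
\item If an assignment satisfies more than a $\gamma$ fraction, its table is within distance $2^{-82}$ of $z(y')$ for some admissible~$y'$.
\end{enumerate}
\end{claim}
\begin{proof}
The number of pairs $(P,P')$ with $P'\subseteq F\cup P$ is the trace of a product of $K$ matrices of order~$W^2$. So a circuit of size $\poly(K)$ recognizes the pairs $(y,z(y))$ with $y$ admissible. Apply Theorem~\ref{thm:pcpp}, and let $\mathcal X$ index the input and the proof. The table makes up at least half of the input.

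Repeat the verifier $40s+1$ times, reducing its soundness error to $\tau/2$. By Hoeffding's inequality and a union bound over the assignments, some multiset of $O(|\mathcal X|/\tau^2)$ random strings preserves every acceptance probability up to $\tau/2$. For each of these strings and each of the $1/\alpha$ vectors of answers, add one test. If the verifier accepts these answers, the test states that the queried variables take these values. Otherwise the test is $x\wedge\neg x$ for some variable~$x$. The fraction of satisfied tests is $\alpha$ times the acceptance probability, and all three items follow.
\end{proof}

\paragraph{The gadget.}
Fix a multiset $\mathcal W\subseteq\Lambda^s$ with the following property. For all colorings $\chi_1,\dots,\chi_s:\Lambda\to\{0,1,2\}$, the distributions of $(\chi_a(w_a))_{a\in[s]}$ for uniform $w\in\mathcal W$ and for uniform $w\in\Lambda^s$ are within statistical distance~$\tau$. By Hoeffding's inequality and a union bound, $O((s|\Lambda|+3^s)/\tau^2)=\poly(K)$ random elements suffice.

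The gadget has a \emph{hub} for every tuple
\[
u=(\kappa,\lambda,w,j)\in\mathcal T\times\{0,1\}^{11^3d}\times\mathcal W\times[(4m|\mathcal X|)^2].
\]
The last coordinate serves only to duplicate hubs. Hub $u$ is adjacent to $m$ \emph{leaves} of its own, $v=(u,b)$ for $b\in[m]$. The \emph{addresses} and the \emph{condition} of $v$ are
\[
l_a=\lambda|_{S'_{b,a}}\oplus w_a\quad(a\in[s]),
\qquad\qquad
\kappa_v=\kappa\wedge\bigwedge_{a\in[s]}z_{a,l_a}.
\]
Each variable $x\in\mathcal X$ has a \emph{channel}, which is a complete bipartite graph with sides $U_x$ and~$V_x$. The side $U_x$ consists of the port and the hubs whose test contains $\neg x$. The side $V_x$ consists of the leaves whose condition contains the positive literal~$x$. There are no other edges. The gadget is connected and has $\poly(K)$ nodes.

For a uniformly random leaf, the test $\kappa$ is uniform and independent of the addresses. For events defined by three-colorings of the addresses, we may treat the addresses as independent and uniform, at an additive cost of~$\tau$. We refer to this as \emph{sampling}.

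\paragraph{The inputs.}
The gadgets get independent inputs, as follows. Draw independent random states $y(1),\dots,y(R)$, and an independent uniform $X_u\in\{0,1\}^R$ for each hub. Hub $u$ is \emph{enabled} at step $t$ if $y(t)$ is regular and $Y^*(y(t))$ satisfies its test. It beeps if it is enabled and $X_u(t)=1$. All other nodes always listen.

Step $t$ is a \emph{delivery} for $v=(u,b)$ if $y(t)$ is regular and $Y^*(y(t))$ satisfies~$\kappa_v$. In that case $u$ is enabled, and $U_x$ is silent whenever $v\in V_x$. So $v$ hears exactly $X_u(t)$. By sampling, if $y(t)$ is regular then $t$ is a delivery for a $(1+o(1))p$ fraction of the leaves, where
\begin{equation}\label{eq:p}
p=\alpha\zeta^s\ge\alpha(\mu/2)^s .
\end{equation}
A \emph{tag} is a tuple $\vec P=(P_1,\dots,P_s)$ of cycles. The tag $\vec P(t)$ of a delivery consists of the first cycle of each graph $F_{a,l_a}(y(t))$.

\subsection{Analysis}

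Fix the randomness of the simulation so that it succeeds with probability at least $1/2$ over these inputs and the noise. We let every node hear a noisy bit in every round, even when it beeps. This can only help the simulation.

In each gadget choose a uniform leaf, and a set $\Gamma\subseteq[R]$ containing each step independently with probability~$\gamma$. These choices are independent of each other and of the execution. Until the final proof we consider one gadget and its chosen leaf $v=(u,b)$. Probabilities and expectations include the choice of~$v$. Entropies and mutual informations are conditioned on~$v$, and so are averaged over it.

\subsubsection{Probes and their tags}

Each round $i\in[N]$ gives two \emph{probes}, $(i,\downarrow)$ and $(i,\uparrow)$, one for each direction of communication. Each probe $\sigma$ has an assignment $Y(\sigma)$, defined by
\[
Y_x(i,\downarrow)=1\iff\text{no node of $U_x$ beeps},\qquad
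Y_x(i,\uparrow)=1\iff\text{some node of $V_x$ beeps}.
\]
The string $Y_x\in\{0,1\}^{2N}$ is the \emph{record} of channel $x$, and $Y$ denotes all the records. A probe is \emph{open} if its assignment satisfies~$\kappa_v$. As we will see, the edge $uv$ matters only at open probes.

If $Y(\sigma)$ satisfies more than a $\gamma$ fraction of the tests, let $y'(\sigma)$ be the first state provided by Claim~\ref{clm:tests}(3). Otherwise let $y'(\sigma)$ be the all-zero state. Let $\Xi$ be the set of open probes for which fewer than $s/2$ of the graphs $F_{a,l_a}(y'(\sigma))$ contain a cycle. Then
\begin{equation}\label{eq:xi}
\Pr[\sigma\in\Xi]\le2\gamma .
\end{equation}
To see this, fix the execution. If $Y(\sigma)$ satisfies at most a $\gamma$ fraction of the tests, the bound is immediate. Otherwise, $\sigma\in\Xi$ requires that the test hold and that more than $s/2$ addresses fall where the table of $Y(\sigma)$ differs from $z(y'(\sigma))$. By sampling and (F4), this has probability at most $\alpha(2^s2^{-41s}+\tau)=2\gamma$.

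For a tag $\vec P$, let $\Cover(\vec P)$ consist of $\Xi$ and of all probes $\sigma$ such that $Y(\sigma)$ satisfies $\kappa$ and
\[
\rho\big(F_{a,l_a}(y'(\sigma)),P_a\big)>0\quad\text{for at least $s/4$ values of $a$.}
\]
Every $y'(\sigma)$ is admissible. For a uniform tag, sampling and (F4) therefore give
\begin{equation}\label{eq:cover}
\E|\Cover(\vec P)|\le2N\big(2\gamma+\alpha(2^s(3\mu)^{s/4}+\tau)\big)=O(\alpha8^{-s}N).
\end{equation}
Although the cover is small, for the tag of a typical delivery it misses only $O(K)$ open probes.

\begin{lemma}\label{lem:few}
Let $C_0=400/\mu$, and let $t\in[R]$ be uniform. The probability that $t$ is a delivery with more than $8C_0K$ open probes outside $\Cover(\vec P(t))$ is at most $p/10$.
\end{lemma}
\begin{proof}
Call a cycle \emph{heavy} for $(a,l)$ if it is the unique cycle of $F_{a,l}(y'(\sigma))$ for more than $C_0K$ probes. Each $(a,l)$ has at most $2R/C_0$ heavy cycles. The first cycle of $F_{a,l}(y(t))$ reappears at another step with probability at most $Rq^K=o(1)$, since $R\le K^K$. The steps for which it does not reappear have distinct first cycles. So the first cycle exists and is heavy with probability at most $2/C_0+o(1)$.

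Fix the execution and a step $t$ with $y(t)$ regular. Color $(a,l)$ according to whether $F_{a,l}(y(t))$ has no cycle, a heavy first cycle, or a non-heavy one. Let $\beta_a$ be the heavy fraction in row~$a$. By sampling and Markov's inequality, $t$ is a delivery with at least $s/8$ heavy cycles in its tag with probability at most
\[
\alpha\Big(\frac8s\sum_a\beta_a(\zeta+1/K)^{s-1}+\tau\Big).
\]
The expectation of this quantity is at most $(16/(C_0\zeta)+o(1))p\le p/10$.

Now take any other delivery, with tag $\vec P$, and an open probe $\sigma\notin\Cover(\vec P)$. At least $s/2$ of the graphs $F_{a,l_a}(y'(\sigma))$ have a cycle, and fewer than $s/4$ have $\rho>0$. So $P_a$ is the unique cycle for more than $s/4$ values of $a$, and for at least $s/8$ of them it is not heavy. Each non-heavy $P_a$ plays this role for at most $C_0K$ probes. There are thus at most $sC_0K/(s/8)=8C_0K$ such probes.
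\end{proof}

\subsubsection{What the hub can learn}

Call $u$ and its leaves other than $v$ \emph{inner}. All other nodes of the network, including $v$, are \emph{outer}. We describe the communication between the two groups.

Let $\theta=\eps/(1-\eps)$. Let $o_i=1$ if, in round $i$, an inner leaf beeps or $Y_x(i,\uparrow)=1$ for some $x$ with $u\in U_x$. We generate the bit heard by $u$ as
\[
f_i\vee(o_i\oplus\eta_i),\qquad\text{where}\quad f_i=\xi_i\wedge[v\text{ beeps}]\wedge\neg o_i .
\]
Here $\eta_i,\xi_i$ are fresh independent bits with $\Pr[\eta_i=1]=\eps$ and $\Pr[\xi_i=0]=\theta$. Since $\theta(1-\eps)=\eps$, this is exactly the noise of $BL_\eps$. We generate the noise of every other hub of the gadget in the same way, using its own $b$-th leaf.

Let $A=A_u$ consist of $X_u$, the bits $\eta_i$, and the noise of the inner leaves. Given $b$, the variables $A_{u'}$ of the different hubs are independent of each other and of the sequence $y=(y(t))_t$.

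Let $D$ be the set of triples (channel, side, round) for which some inner node on that side beeps and no outer node on that side does.

\begin{claim}\label{clm:small}
Each of $H(\Xi)$, $H(f)$, $H(D)$ and $I(A;y,Y)$ is $O(\gamma sN)$.
\end{claim}
\begin{proof}
We use (F2) and $h(2\gamma)=O(\gamma s)$. For $\Xi$, apply~\eqref{eq:xi}. If $f_i=1$, then $v$ is the only beeping leaf of $u$, which has probability at most $1/m=\gamma$.

Let $n_H\ge(4m|\mathcal X|)^2$ be the number of hubs. Given the execution and $b$, a triple lies in $D$ for at most one hub. Since $h(x)\le2\sqrt x$, we get $H(D)\le2|\mathcal X|N\,h(1/n_H)\le\gamma N$. Finally, (F1) gives $I(A;y,Y)\le2|\mathcal X|N/n_H$.
\end{proof}

Let $\mathsf M$ consist of $D$, $f$, $\Gamma$, the set of steps at which $u$ is enabled, and the records of the channels that contain an inner node. Together, $A$ and $\mathsf M$ determine everything the inner nodes do.

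For $c=(a,e)\in[s]\times\mathcal E$, let $J_c\in\{0,1\}^R$ list the bit $(a,e,l_a|_{S_e})$ of the states $y(t)$. Let $J'_c\in\{0,1\}^{2N}$ list the same bit of the states $y'(\sigma)$. Put
\[
\mathsf O_c=\big(A,\ \mathsf M,\ \Xi,\ (J_{c'},J'_{c'})_{c'\ne c}\big).
\]

\begin{lemma}\label{lem:hidden}
For every $c$, we have $I(J_c;\mathsf O_c)=O(\gamma sN)$.
\end{lemma}
\begin{proof}
The index $l_a|_{S_e}$ consists of $d$ bits of $\lambda$, shifted by bits of~$w_a$. Fix $b$ and all of $u$ except these $d$ bits. This leaves $2^d$ choices of~$v$. Their strings $J_c$ are independent of each other and of $((A_{u'})_{u'},\Gamma)$.

By the design property, each index $l_a|_{S_{e'}}$ with $e'\ne e$ depends on at most $d/2$ of the free bits. So does each address $\lambda|_{S'_{b',a'}}\oplus w_{a'}$ with $(b',a')\ne(b,a)$. The test and the enabled steps are the same for all choices. Therefore a single list $\mathsf L$ of $O(s(m+K^7)2^{d/2}N)$ bits contains, for all $2^d$ choices at once, the enabled steps, the records in $\mathsf M$, and the strings $J_{c'},J'_{c'}$ with $c'\ne c$.

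By (F1), the average of $I(J_c;\mathsf L,(A_{u'})_{u'},\Gamma)$ over the choices is at most $2^{-d}H(\mathsf L)=O(\gamma sN)$. Adding $D,f,\Xi$ increases the information by at most their entropy, which Claim~\ref{clm:small} bounds.
\end{proof}

\subsubsection{The cover does not reveal the delivered bit}

Given $\mathsf M$ and any possible value $A'$ of $A$, we can \emph{replay} the inner nodes. We run them with the private bits and noise in $A'$, taking the enabled steps, the channel records and $f$ from~$\mathsf M$. For a tag $\vec P$, call two values of $A$ \emph{equivalent} if their replays agree on the following:
\begin{enumerate}
\item[(i)] for each side of a channel that contains an inner node, and each round in which that side is recorded as silent or the triple is in $D$, whether an inner node on that side beeps;
\item[(ii)] the bit $o_i$, whenever $f_i=1$ or $(i,\uparrow)\in\Cover(\vec P)$;
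\item[(iii)] the action of $u$ in round $i$, whenever $(i,\downarrow)\in\Cover(\vec P)$;
\item[(iv)] the bits $X_u(t)$ for $t\in\Gamma$.
\end{enumerate}
Let $\mathcal C(\vec P)$ be the equivalence class of the true $A$, and let $\nu$ be the prior distribution of~$A$. We say that $\vec P$ \emph{exposes} step $t$ if
\[
\nu\big(X_u(t)=1\mid\mathcal C(\vec P)\big)\notin[1/4,3/4].
\]

\begin{claim}\label{clm:uniform}
A uniform independent tag exposes a uniform step with probability $O(\alpha4^{-s})$.
\end{claim}
\begin{proof}
Write $\mathcal C=\mathcal C(\vec P)$. Under $\nu(\cdot\mid\mathcal C)$, the string $X_u$ has entropy at least $R-\log(1/\nu(\mathcal C))$. Since $1-h(1/4)>1/6$, at most $6\log(1/\nu(\mathcal C))$ steps are exposed.

Fix $\vec P$. The distribution of $A$ given the random variable $\mathcal C$ is supported on $\mathcal C$, so $\E\log(1/\nu(\mathcal C))\le I(A;\mathcal C)$. The true values in (i) are determined by $\mathsf M$, and $o_i=0$ whenever $f_i=1$. So $\mathcal C$ is determined by $(y,Y,\Gamma,D,f)$ and $|\Cover(\vec P)|+|\Gamma|$ further bits. By Claim~\ref{clm:small} and~\eqref{eq:cover}, the average of $I(A;\mathcal C)$ over $\vec P$ is $O(\gamma sN+\alpha8^{-s}N)$. Divide by $R$ and use $K\le2^s$.
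\end{proof}

We now pass from a uniform tag to the tag of a delivery, one arc at a time.

\begin{lemma}\label{lem:hybrid}
For uniform $t$, the probability that $t$ is a delivery exposed by $\vec P(t)$ is $o(p)$.
\end{lemma}
\begin{proof}
Let $\psi(t,\vec P)$ indicate that $u$ is enabled at $t$ and $\vec P$ exposes~$t$. List the pairs $(a,e)$ with $e\in P_a$ as $c_1,\dots,c_{sK}$, ordered by $a$ and then by layer. For uniform independent $t$ and $\vec P$, define
\[
\Phi_j=\E\Big[\psi(t,\vec P)\prod_{k\le j}\frac{J_{c_k}(t)}q\Big].
\]
Claim~\ref{clm:uniform} gives $\Phi_0=O(\alpha4^{-s})$. For $j=sK$, the product equals $q^{-sK}$ if $P_a\subseteq F_{a,l_a}(y(t))$ for all $a$, and is zero otherwise. There are $W^{sK}$ tags and $(Wq)^{sK}=\mu^s$. So the probability in the lemma is at most $\mu^s\Phi_{sK}$.

Fix $j$ and write $c=c_j$, which is uniform among $W^2$ pairs. Define the following averages over the tag alone:
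\[
\omega=\E_{\vec P\mid c}\Big[\psi(t,\vec P)\prod_{k<j}\frac{J_{c_k}(t)}q\Big],
\qquad
\bar\omega=\E_{\vec P\mid c}\prod_{k<j}\frac{J_{c_k}(t)}q .
\]
Then $\Phi_j-\Phi_{j-1}=q^{-1}\E[(J_c(t)-q)\,\omega]$.

Recall that $\rho(F,P)$ ignores the arcs of~$P$. For a tag containing $c$, the set $\Cover(\vec P)$ can therefore be computed without $J'_c$: it is determined by $\Xi$, the records of the variables of $\kappa$, and the other strings $J'_{c'}$. These records are part of~$\mathsf M$. The class $\mathcal C(\vec P)$ depends only on the cover, $A$ and~$\mathsf M$. Thus, given $v,c,t$, the variable $\omega$ is a function of~$\mathsf O_c$. By Cauchy--Schwarz, (F3), (F1) and Lemma~\ref{lem:hidden},
\[
|\Phi_j-\Phi_{j-1}|\le q^{-1}\sqrt{O(\gamma sK)\cdot\E\,\omega^2}.
\]

To bound the second moment, note that $0\le\omega\le\bar\omega$, and that $\omega=0$ unless $u$ is enabled. The variable $\bar\omega$ does not depend on the test, so $\E\,\omega^2\le\alpha\,\E\,\bar\omega^2$. Expand $\bar\omega^2$ using two independent tags $\vec P,\vec P'$ conditioned on having the same $j$-th pair, an event of probability $W^{-2}$. The bits $J_{c'}(t)$ for distinct $c'$ are independent with mean~$q$. Hence Claim~\ref{clm:cycles} gives
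\[
\E\,\bar\omega^2\le W^2\,\E_{\vec P,\vec P'}\prod_aq^{-|P_a\cap P'_a|}
\le W^2\Big(\frac{1+2\mu}\mu\Big)^s\le W^22^{21s}.
\]
Now sum over the $sK$ values of $j$, using $q^{-1}\le2W$, $\gamma=\alpha2^{-40s}$ and $K^2\le2^s$:
\[
|\Phi_{sK}-\Phi_0|=O\big(K^8\alpha2^{-19s/2}\big)=O(\alpha4^{-s}).
\]
By~\eqref{eq:p}, we conclude that $\mu^s\Phi_{sK}=O(2^{-s}p)$.
\end{proof}

\subsubsection{The noise hides the remaining probes}

Call a delivery $t$ \emph{fragile} if $\vec P(t)$ does not expose it and at most $8C_0K$ open probes lie outside $\Cover(\vec P(t))$.

Let $\mathsf V$ consist of the chosen leaves, the sets $\Gamma$ and the states $y(t)$ of all gadgets, the strings $X_{u'}$ of all outer hubs, all bits heard by outer nodes, and $Y,D,f$. It determines the actions and outputs of the outer nodes. It also determines $\mathsf M$, the deliveries, their tags and their covers.

\begin{lemma}\label{lem:noise}
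Condition on values of $\mathsf V$ and $\mathcal C=\mathcal C(\vec P(t))$ for which $t$ is a fragile delivery. Then $v$ outputs the wrong bit for step $t$ with probability at least $\theta^{8C_0K}/4$.
\end{lemma}
\begin{proof}
The partition into classes is determined by~$\mathsf V$. So the conditional distribution of $A$ is proportional to $\nu(A')\Pr[\mathsf V\mid A']$ on~$\mathcal C$. Expand $\Pr[\mathsf V\mid A']$ round by round, with the inner nodes acting as in the replay of~$A'$. Outer nodes other than $v$ meet the inner nodes only through channels, so their noiseless signals are determined by~$\mathsf V$. Only three kinds of factors can depend on~$A'$.

The first is the indicator that the actions of the nodes produce the recorded $Y$ and~$D$. By (i), it equals $1$ throughout~$\mathcal C$.

The second is the probability of the bit heard by $v$ in round~$i$. Suppose $(i,\downarrow)$ is not open. If a positive literal of $\kappa_v$ fails, then some $U_x$ with $v\in V_x$ is beeping, and the noiseless signal at $v$ is~$1$. Otherwise a negative literal fails, so some $U_x$ containing $u$ is silent, and the signal is~$0$. If the probe is open, the signal is the action of $u$, which (iii) fixes on the cover. So this factor varies on $\mathcal C$ only at open probes outside the cover, where it is $\eps$ or $1-\eps$.

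The third is the probability of~$f_i$. If $f_i=1$, it equals $1-\theta$ throughout $\mathcal C$, by~(ii). If $f_i=0$, it equals $\theta$ when $v$ beeps and $o_i=0$, and equals $1$ otherwise. When $v$ beeps and $o_i=0$, the probe $(i,\uparrow)$ is open. By (ii), this factor also varies only at open probes outside the cover.

Thus $\Pr[\mathsf V\mid A']$ varies on $\mathcal C$ by a factor of at most $\theta^{-8C_0K}$. Since $t$ is not exposed, each value of $X_u(t)$ has conditional probability at least $\theta^{8C_0K}/4$. The output of $v$ is fixed by~$\mathsf V$.
\end{proof}

Lemma~\ref{lem:noise} gives many errors in expectation. The sets $\Gamma$ let us exclude the possibility that these errors are concentrated in a few executions.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $Z$ be the total number of deliveries, over all $g$ chosen leaves, for which the leaf outputs a wrong bit. Let $\mathcal S$ be the event that none of these errors falls in the set $\Gamma$ of its gadget. The sets $\Gamma$ are independent of the execution and of the chosen leaves, so
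\[
\E[Z\cdot\mathbf 1_{\mathcal S}]=\E[Z(1-\gamma)^Z]\le1/\gamma .
\]

Fix a gadget and let $t$ be uniform. Success of the simulation implies $\mathcal S$ and does not depend on the chosen leaves. With probability at least $1/2-o(1)$, the simulation succeeds and $y(t)$ is regular. By~\eqref{eq:p} and Lemmas~\ref{lem:few} and~\ref{lem:hybrid},
\[
\Pr[\mathcal S\text{ holds and $t$ is a fragile delivery}]\ \ge\ \big(\tfrac12-\tfrac1{10}-o(1)\big)p\ \ge\ p/3 .
\]
For each $t$, this event is determined by $\mathsf V$ and $\mathcal C(\vec P(t))$, thanks to~(iv). We may therefore apply Lemma~\ref{lem:noise} and sum over the steps and gadgets:
\[
gR\cdot\frac p3\cdot\frac{\theta^{8C_0K}}4\ \le\ \E[Z\cdot\mathbf 1_{\mathcal S}]\ \le\ \frac1\gamma .
\]
Both $1/p$ and $1/\gamma$ are polynomial in $K$, so $gR\le2^{O(K)}$.
\end{proof}

\end{document}
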